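\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\title{On the $L^p$ spectral type of nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a Lie group act on a probability space, preserving the measure, and let $a$ be an $\Ad$-unipotent element. We prove that Vinogradov's mean value theorem of degree $m$ holds along the orbits of $a$: the sums $\sum c_n f(a^nx)$ have square-root cancellation in $L^{m(m+1)}$, for all coefficients $c_n$ and a dense set of functions $f$ orthogonal to an explicit factor. For almost every nilsystem on a connected metabelian group we show that these exponents are sharp and determine all the Host--Kra factors. This is a higher order counterpart of the theorem of Ackelsberg--Richter--Shalom \cite{ARS} on the Lebesgue spectrum of nilsystems. We also answer their question on joinings with Weyl systems in the negative.
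\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a $k$-step nilpotent Lie group with lower central series $G=G_1\supseteq G_2\supseteq\cdots$, and let $\Gamma$ be a discrete co-compact subgroup. The translation $R_a$ by an element $a\in G$ preserves the Haar probability measure of $G/\Gamma$, and the resulting system is a \emph{$k$-step nilsystem}. We write $G^0$ for the identity component and assume that $G=\langle G^0,a\rangle$, which can always be arranged in the ergodic case. The Host--Kra factors of an ergodic nilsystem are then the quotients $\Zc_j=G/G_{j+1}\Gamma$, and $\Zc_1$ is the Kronecker factor (see \cite{HK}).

The $L^2$ spectral theory of these systems is completely understood.

\begin{thm}[\cite{ARS}]\label{thm:ARS}
An ergodic nilsystem has discrete spectrum on $L^2(\Zc_1)$. If it is not a rotation, it has Lebesgue spectrum of infinite multiplicity on $L^2(\Zc_1)^\perp$.
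\end{thm}

Earlier cases are due to Green \cite{AGH}, Stepin \cite{Stepin}, Parry \cite{Parry70} and Host, Kra and Maass \cite{HKM}. Hern\'andez \cite{Her} has treated non-ergodic nilsystems.

By Theorem \ref{thm:ARS}, the Koopman operator on $L^2$ sees the first Host--Kra factor and none of the others. In particular, it does not express the fact that orbits of higher step are more random. For polynomial sequences, the sharp form of this fact is Vinogradov's mean value theorem, which concerns higher moments. This suggests the following notion. We write $Tf=f\circ T$ and $e(t)=e^{2\pi it}$.

\begin{defn}\label{def:Hp}
Let $(X,\mu,T)$ be an invertible measure-preserving system and let $2\le p<\infty$. A function $f\in L^p(\mu)$ has \emph{square-root cancellation in $L^p$} if for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:sqrt}
\Bigl\|\sum_{n=0}^{N-1}c_nT^nf\Bigr\|_{p}\le C_\varepsilon N^\varepsilon\Bigl(\sum_{n=0}^{N-1}|c_n|^2\Bigr)^{1/2}
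\end{equation}
for all $N\ge1$ and all $c_0,\dots,c_{N-1}\in\C$. We denote by $\Hc_p$ the closure in $L^2(\mu)$ of the space of such functions.
\end{defn}

The spaces $\Hc_p$ are $T$-invariant, decrease with $p$, and are preserved by isomorphisms. For $p=2$, inequality \eqref{eq:sqrt} without the factor $N^\varepsilon$ says exactly that the spectral measure of $f$ has a bounded density. Such functions are dense in the absolutely continuous subspace. We therefore regard the family $(\Hc_p)_{p\ge2}$ as the \emph{$L^p$ spectral type} of the system.

Our main theorem applies to nilsystems and to every other unipotent system. All Lie groups below are second countable, and all actions are measurable actions on standard probability spaces.

\begin{defn}[Engel factors]\label{def:engel}
Let a Lie group $G$ with Lie algebra $\g$ act on $(X,\mu)$, preserving $\mu$. Let $a\in G$ be such that $A=\Ad(a)$ is unipotent, and put $Tx=ax$. We call $(X,\mu,T)$ a \emph{unipotent system}. For $m\ge1$ let $\mathfrak n_m$ be the ideal of $\g$ generated by $(A-1)^m\g$. The \emph{$m$-th Engel factor} $\Ec_m$ is the $\sigma$-algebra of sets which are invariant under $\exp(\mathfrak n_m)$.
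\end{defn}

\begin{thm}\label{thm:main}
In every unipotent system, and in particular in every nilsystem,
\[
L^2(\Ec_m)^\perp\subseteq\Hc_{m(m+1)}\qquad\text{for all }m\ge1.
\]
\end{thm}

No ergodicity, Diophantine condition or spectral gap is assumed. Our second theorem shows that the exponent cannot be increased for any $m$, and relates the spaces $\Hc_p$ to the Host--Kra factors. Recall that $G$ is \emph{metabelian} if $G_2$ is abelian. This holds whenever the step is at most $3$.

\begin{thm}\label{thm:HK}
Let $G$ be a connected, simply connected nilpotent Lie group and let $\Gamma\le G$ be a lattice. For almost every $a\in G$, the nilsystem $(G/\Gamma,R_a)$ has the following properties.
\begin{enumerate}
\item $\Hc_p=L^2(\Zc_2)^\perp$ for $2<p\le6$.
\item $L^2(\Zc_{\nu(m)})^\perp\subseteq\Hc_{m(m+1)}$ for all $m\ge1$, where $\nu(m)$ depends only on $m$.
\item If $G$ is metabelian, then for all $k\ge1$ and $p\ge2$,
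\[
\Hc_p=L^2(\Zc_k)^\perp\qquad\text{whenever}\quad k(k-1)<p\le k(k+1).
\]
Moreover, every smooth function in $L^2(\Zc_k)^\perp$ has square-root cancellation in $L^{k(k+1)}$.
\end{enumerate}
\end{thm}

The previously known case of these results is that of affine maps of tori. If
\[
T(x_1,\dots,x_{m+1})=(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_{m+1}+x_m),\qquad f=e(x_{m+1}),
\]
then \eqref{eq:sqrt} with $p=m(m+1)$ is the weighted form of the main conjecture in Vinogradov's mean value theorem. This was proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{Wooley19}. We do not give a new proof of it: the decoupling inequality of \cite{BDG} is our main analytic input. In the opposite direction, Flaminio and Forni \cite{FF} used nilflows to estimate Weyl sums. Decoupling has also entered homogeneous dynamics through projection theorems, see \cite{GGW}.

In a general unipotent system the functions $T^nf$ are not exponentials, and the directions which produce the coefficients of the polynomial phase do not commute. We use the polynomial divergence of nearby orbits along a Jordan chain of $A$. For a chain of length two this is the commutator argument of Parry \cite{Parry70} used in \cite{ARS}. A chain of length $m+1$ reproduces the moment curve of degree $m$ on a small neighbourhood of each point. There we decouple into a bounded number of pieces, return to the system as in Calder\'on's transference principle \cite{Cal}, and iterate in the manner of Pramanik and Seeger \cite{PS}.

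\begin{rem}
Suppose that $G$ is connected and simple and acts ergodically. If $(A-1)^m\ne0$ then $\mathfrak n_m=\g$, so $\Hc_{m(m+1)}$ contains all functions of mean zero. For a regular unipotent element of $\mathrm{SL}_d(\R)$ this gives the exponent $(2d-2)(2d-1)$.
\end{rem}

\begin{rem}
Theorem \ref{thm:HK} does not hold for every ergodic translation. In Proposition \ref{prop:exception} we construct an ergodic nilsystem of step exactly $3$ with $\Hc_p=\{0\}$ for all $p>2$. Thus $\Ec_m$ cannot be replaced by $\Zc_m$ in Theorem \ref{thm:main}. The same kind of degeneracy was used by Shalom \cite{Shalom} to disprove the higher order Riemann--Lebesgue lemma conjectured by Frantzikinakis and Kuca \cite{FK}.
\end{rem}

As an application we obtain a polynomial Wiener--Wintner theorem with arbitrary weights. For $p=m(m+1)$ it gives a power saving in every degree $d<m$. For Weyl sums, estimates of this kind were studied in \cite{Wooley16}.

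\begin{cor}
Suppose that $f$ has square-root cancellation in $L^p$. Let $(w_n)$ be a bounded sequence, $d\ge1$ and $\varepsilon>0$. Then for almost every $x$,
\[
\sup_{P\in\R[t],\ \deg P\le d}\ \Bigl|\sum_{n=0}^{N-1}w_n\,e(P(n))f(T^nx)\Bigr|=O_x\Bigl(N^{\frac12+\frac{d(d+1)}{2p}+\varepsilon}\Bigr).
\]
\end{cor}

\begin{proof}
Let $N=2^r$, and let $M_N(x)$ be the maximum of the left hand side over all lengths up to $N$. By partial summation, at the cost of a constant factor we may restrict to the $N^{d(d+1)/2}$ polynomials $\sum_{i=1}^d\beta_it^i$ with $\beta_i\in N^{-i}\Z\cap[0,1)$. Every initial segment of $[0,N)$ is a disjoint union of at most $r+1$ dyadic intervals. The dyadic intervals $I\subseteq[0,N)$ satisfy $\sum_I|I|^{p/2}\le(r+1)N^{p/2}$. Bound the maximum over polynomials and intervals by the $\ell^p$ sum and apply \eqref{eq:sqrt}. This gives
\[
\|M_N\|_p=O\Bigl(N^{\frac12+\frac{d(d+1)}{2p}+\frac\varepsilon2}\Bigr),
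\]
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Background on decoupling and Lie algebras}

Here we collect the results that we quote, together with two algebraic lemmas. Let $\gamma(t)=(t,t^2,\dots,t^m)$ be the moment curve.

\begin{thm}[{\cite{BDG}; see \cite[Theorem 1.2 and Lemma 3.6]{GLYZ}}]\label{thm:BDG}
Let $m\ge1$, $p=m(m+1)$ and $\varepsilon>0$, and let $K$ be a power of $2$. Suppose that $F_0,\dots,F_{K-1}\in L^p(\R^m)$, and that $\widehat{F_j}$ is supported within distance $K^{-m}$ of the arc $\gamma([j/K,(j+1)/K])$. Then
\[
\Bigl\|\sum_jF_j\Bigr\|_p\le C_{m,\varepsilon}K^{\varepsilon}\Bigl(\sum_j\|F_j\|_p^2\Bigr)^{1/2}.
\]
\end{thm}

The next statement is the unipotent case of the Mautner phenomenon.

\begin{thm}[Moore \cite{Moore}]\label{thm:Moore}
Let $G$ be a Lie group, let $Z\in\g$ be such that $\ad Z$ is nilpotent, and let $\mathfrak h$ be the ideal generated by $Z$. In a continuous unitary representation of $G$, every vector fixed by $\exp(\R Z)$ is fixed by $\exp(\mathfrak h)$.
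\end{thm}

A Lie algebra is \emph{$m$-Engel} if $(\ad x)^m=0$ for all its elements $x$.

\begin{thm}[Zelmanov \cite{Zel}; see also \cite{VL}]\label{thm:Zel}
For every $m$ there is $\nu(m)$ such that every $m$-Engel Lie algebra over $\R$ is nilpotent of step at most $\nu(m)$.
\end{thm}

The following two facts are classical, and we include their short proofs.

\begin{lem}\label{lem:nilpotent}
Let $A$ be a unipotent automorphism of $\g$. If $Z\in(A-1)\g$ and $AZ=Z$, then $\ad Z$ is nilpotent.
\end{lem}

\begin{proof}
The derivation $D=\log A$ has the same kernel and image as $A-1$. Write $Z=DY$. Then $\ad Z=[D,\ad Y]$, and $[D,\ad Z]=\ad(DZ)=0$. Hence $(\ad Z)^i=[D,(\ad Y)(\ad Z)^{i-1}]$ has trace zero for every $i\ge1$.
\end{proof}

\begin{lem}\label{lem:metabelian}
Let $\g$ be a real Lie algebra with lower central series $(\g_j)$, and suppose that $\g_2$ is abelian. For every $j\ge2$, the elements $(\ad x)^{j-1}z$ with $x,z\in\g$ span $\g_j$.
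\end{lem}

\begin{proof}
We may assume that $j\ge3$. Let $\ell$ be a linear functional with $\ell((\ad x)^{j-2}[x,z])=0$ for all $x,z$. The operators $\ad x$ commute with each other on $\g_2$. Differentiating in $x$ in the direction $y$ therefore gives
\[
(j-2)\,\ell\bigl((\ad x)^{j-3}[y,[x,z]]\bigr)+\ell\bigl((\ad x)^{j-2}[y,z]\bigr)=0.
\]
Exchange $y$ and $z$ and subtract. Since $[y,[x,z]]-[z,[x,y]]=[x,[y,z]]$, we get $j\,\ell((\ad x)^{j-2}[y,z])=0$. By polarization in $x$, the functional $\ell$ vanishes on $\g_j$.
\end{proof}

If $\g$ is nilpotent and $2$-Engel, then Lemma \ref{lem:metabelian} applied to $\g/\g_4$ gives $\g_3=\g_4$, and so $\g_3=0$. We may therefore take $\nu(2)=2$.

\section{Criterion for square-root cancellation}

Throughout this section $(X,\mu,T)$ is a unipotent system, $m\ge1$ and $p=m(m+1)$. We fix a norm on $\g$ and vectors $Y,Z\in\g$ with
\begin{equation}\label{eq:chain}
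Z=(A-1)^mY,\qquad AZ=Z.
\end{equation}
By Lemma \ref{lem:nilpotent}, with $d=\dim\g$ we have
\begin{equation}\label{eq:poly}
\|\Ad(\exp sZ)\|\le C(1+|s|)^{d}\qquad(s\in\R).
\end{equation}
For $f\in L^\infty(\mu)$ put
\[
\Lip(f)=\sup_{V\in\g\setminus\{0\}}\frac{\|f\circ\exp V-f\|_\infty}{|V|}.
\]
We say that $f$ has \emph{$Z$-spectrum} in a closed set $\Sigma\subseteq\R$ if, for almost every $x$, the bounded function $s\mapsto f(\exp(sZ)x)$ has distributional Fourier transform supported in $\Sigma$. For a Schwartz function $\psi$ on $\R$ let
\[
\psi*f=\int_\R\psi(s)\,f\circ\exp(-sZ)\,ds.
\]
This function is bounded and has $Z$-spectrum in the support of $\widehat\psi$. By \eqref{eq:poly}, $\Lip(\psi*f)$ is finite whenever $\Lip(f)$ is.

The first lemma shows that a suitable small displacement of $x$ moves the point $T^nx$ along $Z$ by a polynomial in $n$, up to a negligible error.

\begin{lem}\label{lem:shear}
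For every $N\ge1$ there is a linear map $V_N\colon\R^m\to\g$ with the following property. For all $f\in L^\infty(\mu)$, $u\in\R^m$ and $0\le n\le N$,
\[
\bigl\|f\circ a^n\circ\exp V_N(u)-f\circ\exp\bigl((u\cdot\gamma(n/N))Z\bigr)\circ a^n\bigr\|_\infty\le\frac{C\Lip(f)(1+|u|)^{d+1}}{N}.
\]
The constant $C$ does not depend on $f,u,n,N$. If $Z$ is central in $\g$, then $C=O(|Y|)$, with implied constant depending only on $A$, $m$ and the norm.
\end{lem}

\begin{proof}
Let $Y_j=(A-1)^{m-j}Y$ for $0\le j\le m$. Then $Y_0=Z$ and $A^nY_j=\sum_{i=0}^j\binom niY_{j-i}$. Define
\[
V_N(u)=\sum_{j=1}^m j!\,N^{-j}u_jY_j.
\]
For $0\le n\le N$ we have $j!N^{-j}\binom nj=(n/N)^j+O(1/N)$, and $N^{-j}\binom ni=O(1/N)$ for $i<j$. Hence
\[
A^nV_N(u)=sZ+E,\qquad s=u\cdot\gamma(n/N),\qquad|E|=O(|Y||u|/N),
\]
and so $a^n\exp V_N(u)=\exp(sZ+E)\,a^n$.

Consider the path $h(\tau)=\exp(\tau sZ)\exp(-\tau(sZ+E))$ for $0\le\tau\le1$. Its right logarithmic derivative is $-\Ad(\exp\tau sZ)E$. Since $\exp(sZ)=h(1)\exp(sZ+E)$ and the action preserves $\mu$,
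\begin{align*}
\|f\circ\exp(sZ)-f\circ\exp(sZ+E)\|_\infty&=\|f\circ h(1)-f\|_\infty\\
&\le\Lip(f)\int_0^1|\Ad(\exp\tau sZ)E|\,d\tau.
\end{align*}
The lemma follows from \eqref{eq:poly}. If $Z$ is central, the integral equals $|E|$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $f\in L^\infty(\mu)$ with $\Lip(f)<\infty$.
\begin{enumerate}
\item If $f$ has $Z$-spectrum in a compact subset of $\R\setminus\{0\}$, then $f$ has square-root cancellation in $L^p$.
\item If $Z$ is central in $\g$ and $f\circ\exp(sZ)=e(s)f$ for all $s$, then \eqref{eq:sqrt} holds with $C_\varepsilon=O(\|f\|_\infty+|Y|\Lip(f))$. The implied constant depends only on $\varepsilon$, $A$, $m$ and the norm.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. Choose a power of two $K\ge2$, depending only on $m$ and $\varepsilon$, such that Theorem \ref{thm:BDG} holds for this $K$ with total constant $K^{\varepsilon/2}$. Put $\rho=K^{-m}/(2\sqrt m)$.

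We first reduce to the case where $f$ has $Z$-spectrum in $[1-\rho,1+\rho]$. In (2) this already holds. In (1), a smooth partition of unity writes $f$ as a finite sum of functions $\psi_i*f$, where $\widehat{\psi_i}$ is supported in $\lambda_i\cdot[1-\rho,1+\rho]$ for some $\lambda_i\ne0$. This decomposition does not depend on $N$, so it suffices to treat each term. For the $i$-th term we replace $Y$ and $Z$ by $Y/\lambda_i$ and $Z/\lambda_i$.

For an interval $I\subseteq\Z$ write
\[
S_I=\sum_{n\in I}c_nT^nf,\qquad\|c\|_I=\Bigl(\sum_{n\in I}|c_n|^2\Bigr)^{1/2}.
\]
Let $D(N)$ be the least constant such that $\|S_I\|_p\le D(N)\|c\|_I$ for all $c$, where $I$ has length $N$. As $T$ preserves $\mu$, it does not depend on the position of $I$. It is non-decreasing in $N$, and $D(1)\le\|f\|_\infty$.

Let $N=K^r$ with $r\ge1$. Fix a Schwartz function $w$ on $\R^m$, independent of $N$, with $\|w\|_p=1$ and with $\widehat w$ supported in the ball of radius $K^{-m}/2$ about $0$. For $I\subseteq[0,N)$ define a function on $\R^m\times X$ by
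\[
\Phi_I(u,x)=w(u)\sum_{n\in I}c_n\,f\bigl(\exp((u\cdot\gamma(n/N))Z)\,a^nx\bigr).
\]
The function $(u,x)\mapsto w(u)S_I(\exp(V_N(u))x)$ has $L^p$ norm exactly $\|S_I\|_p$, because the action preserves $\mu$. By Lemma \ref{lem:shear} it differs from $\Phi_I$ by at most
\[
C\Lip(f)\,|w(u)|(1+|u|)^{d+1}\cdot\frac1N\sum_{n\in I}|c_n|.
\]
Since $N^{-1}\sum_{n\in I}|c_n|\le\|c\|_I$, we conclude that
\begin{equation}\label{eq:transfer}
\Bigl|\,\|\Phi_I\|_{L^p(\R^m\times X)}-\|S_I\|_p\Bigr|\le B\,\|c\|_I,
\end{equation}
where $B$ does not depend on $N$, $I$ or $c$. In case (2) we have $B=O(|Y|\Lip(f))$.

Now let $I=[0,N)$ and $I_j=[jN/K,(j+1)N/K)$ for $0\le j<K$. For almost every $x$ and every $n$, the function
\[
u\mapsto f\bigl(\exp((u\cdot\gamma(n/N))Z)\,a^nx\bigr)
\]
has Fourier transform supported in the segment $\{\lambda\gamma(n/N):|\lambda-1|\le\rho\}$. This segment lies within $K^{-m}/2$ of $\gamma(n/N)$. Hence the Fourier transform of $\Phi_{I_j}(\cdot,x)$ is supported within $K^{-m}$ of the arc $\gamma([j/K,(j+1)/K])$. We apply Theorem \ref{thm:BDG} for each such $x$, take the $L^p(\mu)$ norm, and use the triangle inequality in $L^{p/2}(\mu)$. This gives
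\[
\|\Phi_I\|_{L^p(\R^m\times X)}\le K^{\varepsilon/2}\Bigl(\sum_j\|\Phi_{I_j}\|_{L^p(\R^m\times X)}^2\Bigr)^{1/2}.
\]
Using \eqref{eq:transfer} on both sides, we obtain
\[
D(N)\le K^{\varepsilon/2}\bigl(D(N/K)+B\bigr)+B.
\]
By induction, $D(K^r)\le K^{r\varepsilon/2}(\|f\|_\infty+2rB)$. Since $D$ is non-decreasing, $D(N)=O_{m,\varepsilon}\bigl(N^\varepsilon(\|f\|_\infty+B)\bigr)$ for all $N$. This proves both claims.
\end{proof}

\begin{cor}\label{cor:dense}
Every function in $\Hc_p^\perp$ is invariant under $\exp(\R Z)$.
\end{cor}

\begin{proof}
Consider the functions $f(x)=\int_G\kappa(g)h(gx)\,dg$, where $h\in L^\infty(\mu)$, $\kappa\in C_c^\infty(G)$ and $dg$ is a right Haar measure. They are bounded, satisfy $\Lip(f)<\infty$, and are dense in $L^2(\mu)$. By Proposition \ref{prop:criterion}, we have $\psi*f\in\Hc_p$ whenever $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$. By the spectral theorem for the flow $\exp(sZ)$, these functions span a dense subspace of the orthogonal complement of its invariant functions.
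\end{proof}

\section{Obstructions to square-root cancellation}

Square-root cancellation is limited by the number of sequences that the orbits of a function can produce. The next definition is a variant of slow entropy \cite{KT} (compare also \cite{HKM}). It follows a single function and allows passing to an arithmetic progression.

\begin{defn}
A function $\varphi\in L^\infty(\mu)$ has \emph{complexity at most $h$} if for every $\delta>0$ there is $C$ such that the following holds for infinitely many $K$. There are an integer $1\le q\le K^C$ and a set $\mathcal B\subseteq\C^K$ with $|\mathcal B|\le CK^h$ such that, for almost every $x$, some $b\in\mathcal B$ satisfies
\[
|\varphi(T^{qj}x)-b_j|\le\delta\qquad(0\le j<K).
\]
\end{defn}

This property is preserved when $\varphi$ is lifted to an extension.

\begin{lem}\label{lem:complexity}
If $\varphi$ has complexity at most $h$ and $p>2h$, then $\varphi\perp\Hc_p$.
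\end{lem}

\begin{proof}
Let $f$ have square-root cancellation in $L^p$ and fix $\delta>0$. After discarding unused elements of $\mathcal B$, we have $|b_j|\le\|\varphi\|_\infty+\delta$. Then
\begin{align*}
K|\langle f,\varphi\rangle|=\Bigl|\int\sum_{j<K}T^{qj}f\cdot\overline{T^{qj}\varphi}\,d\mu\Bigr|
&\le\delta K\|f\|_1+\Bigl(\sum_{b\in\mathcal B}\Bigl\|\sum_{j<K}\overline{b_j}\,T^{qj}f\Bigr\|_p^p\Bigr)^{1/p}\\
&\le\delta K\|f\|_1+O\bigl(K^{\frac hp+\frac12+(C+1)\varepsilon}\bigr).
\end{align*}
For small $\varepsilon$ the last exponent is less than $1$. Divide by $K$, let $K\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $(G/\Gamma,R_a)$ be a $k$-step nilsystem with $G$ metabelian. The functions of complexity at most $k(k-1)/2$ span a dense subspace of $L^2(G/\Gamma)$.
\end{prop}

\begin{proof}
The groups $G/G_2\Gamma$ and $F=G_2/(G_2\cap\Gamma)$ are compact abelian Lie groups (see \cite[Chapter 10]{HK}). Let $\sigma\colon U\to G$ be a continuous section over an open set $U\subseteq G/G_2\Gamma$. The map $(z,y)\mapsto\sigma(z)y\Gamma$ identifies $U\times F$ with the part of $G/\Gamma$ above $U$. For $\psi\in C_c(U)$ and a character $\eta$ of $F$, put
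\[
\varphi(\sigma(z)y\Gamma)=\psi(z)\eta(y),
\]
and extend $\varphi$ by zero. These functions are continuous and span a dense subspace. Given $\varphi$, there is a compact set $\Omega\subseteq G$ such that every $x\in G/\Gamma$ has a representative $g\in\Omega$ with
\begin{equation}\label{eq:equivariant}
\varphi(gy\Gamma)=\varphi(x)\eta(y)\qquad(y\in G_2).
\end{equation}
Indeed, above the support of $\psi$ we take $g\in\sigma(z)G_2$, and elsewhere both sides vanish.

Let $\kappa>0$ be small and $r=\dim G/G_2\Gamma$. By the pigeonhole principle, for all large $K$ there are $1\le q\le K^{r+1}$ and $v=\exp V$ with $|V|\le\kappa/K$ such that $a^q\in vG_2\Gamma$. As $G_2\Gamma$ is a normal subgroup, we can write $a^{qj}\Gamma=v^jy_j\Gamma$ with $y_j\in G_2$. Put
\[
Q_g(j)=g^{-1}a^{qj}g\,a^{-qj}\in G_2.
\]
Then
\[
a^{qj}g\Gamma=g\,Q_g(j)\,v^jy_j\Gamma=(gv^jg^{-1})\cdot g\cdot\bigl(v^{-j}Q_g(j)v^j\bigr)\,y_j\Gamma.
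\]
For $g\in\Omega$ and $0\le j<K$, the element $gv^jg^{-1}$ is within $O(\kappa)$ of the identity. If $\kappa$ is small in terms of $\delta$, then uniform continuity and \eqref{eq:equivariant} give
\begin{equation}\label{eq:approx}
\bigl|\varphi(a^{qj}x)-\varphi(x)\,\eta(y_j)\,\eta\bigl(v^{-j}Q_g(j)v^j\bigr)\bigr|\le\delta/2.
\end{equation}

Write $G_2$ additively, and let $M$ and $M'$ be its automorphisms $y\mapsto a^qya^{-q}$ and $y\mapsto v^{-1}yv$. We have $Q_g(j+1)=Q_g(j)+M^jQ_g(1)$, and therefore
\[
v^{-j}Q_g(j)v^j=\sum_{i,l\ge0}\binom ji\binom j{l+1}(M'-1)^i(M-1)^lQ_g(1).
\]
The term with indices $i,l$ lies in $G_{2+i+l}$, so it vanishes unless $i+l\le k-2$. Thus $\eta(v^{-j}Q_g(j)v^j)=e(\beta_1j+\dots+\beta_{k-1}j^{k-1})$ for some $\beta_i\in[0,1)$ depending on $x$.

The sequence $\eta(y_j)$ in \eqref{eq:approx} does not depend on $x$. To determine the remaining factors up to $\delta/2$, it suffices to know $\varphi(x)$ up to $c\delta$ and each $\beta_i$ up to $c\delta K^{-i}$, for a small constant $c$. This leaves $O_\delta(K^{k(k-1)/2})$ possibilities.
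\end{proof}

\begin{prop}\label{prop:exception}
There is an ergodic nilsystem $(G/\Gamma,R_a)$, with $G$ connected, simply connected and of step exactly $3$, such that $\Hc_p=\{0\}$ for all $p>2$.
\end{prop}

\begin{proof}
As in \cite{Shalom}, we use four generators and an element $\Xi$ for which $(\ad\Xi)^2$ degenerates. Define a $1$-form on $\R^4$ by
\[
\theta_x(v)=\det\begin{pmatrix}v_1&v_2&v_3\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix},
\]
and let $\omega=d\theta$, which is linear in $x$. Since $\theta_x(x)=0$, Cartan's formula for the Euler vector field gives $\omega_x(x,v)=3\theta_x(v)$. In particular $\omega\ne0$. Define a graded Lie algebra $\g=\R^4\oplus\bigwedge^2\R^4\oplus\R$ by
\[
[x,y]=x\wedge y,\qquad[x,y\wedge z]=\omega_x(y,z)\qquad(x,y,z\in\R^4).
\]
The Jacobi identity is the equation $d\omega=0$, and the step is exactly $3$. The structure constants are integers, so $\exp(\Z^4)$ generates a lattice $\Gamma$ in the simply connected group $G$.

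Let $\Xi(t)=(t,t^2,t^3,t^4)$. Since $\theta_{\Xi(t)}=0$, the ideal
\[
\R\,\Xi(t)\oplus(\Xi(t)\wedge\R^4)\oplus\R
\]
is abelian. Hence $\exp\Xi(t)$ commutes with all its conjugates. Take $a=\exp\Xi(t)$ for a Liouville number $t$. Then $t$ is transcendental, so the rotation on $G/G_2\Gamma=\T^4$ is ergodic. By Green's theorem \cite{AGH}, so is $R_a$.

For infinitely many $K$ there is a rational number $t_0\in K^{-1}\Z$ with $|t-t_0|\le K^{-16}$. Put $a_0=\exp\Xi(t_0)$ and $q=K^4$, so that $a_0^q\in\Gamma$. For $0\le n\le K^5$, the Baker--Campbell--Hausdorff formula shows that $a^na_0^{-n}$ is within $O(n^3|t-t_0|)=O(1/K)$ of the identity. Moreover, $a_0^{qj}g\Gamma=gy^j\Gamma$, where $y=g^{-1}a_0^qg\,a_0^{-q}\in G_2$. For the functions $\varphi$ of the preceding proof, \eqref{eq:equivariant} now gives
\[
\varphi(a^{qj}x)=\varphi(x)\eta(y)^j+o(1),
\]
uniformly in $x$ and $0\le j<K$. These functions therefore have complexity at most $1$, and Lemma \ref{lem:complexity} applies.
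\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may replace $G$ by its open subgroup $\langle G^0,a\rangle$. Let $p=m(m+1)$ and $W=\Hc_p^\perp$. The elements of $G$ which fix every vector of $W$ form a closed subgroup. Let $\mathfrak i$ be the largest $A$-invariant ideal of $\g$ contained in the Lie algebra of this subgroup. It suffices to prove that $(A-1)^m\g\subseteq\mathfrak i$, since then $\mathfrak n_m\subseteq\mathfrak i$ and $W\subseteq L^2(\Ec_m)$.

Let $\mathcal F$ be the $\sigma$-algebra of $\exp(\mathfrak i)$-invariant sets. It is $G$-invariant, and $W\subseteq L^2(\mathcal F)$. Let $J$ be the kernel of the representation of $G$ on $L^2(\mathcal F)$. It is a closed normal subgroup which fixes $W$ and contains $\exp(\mathfrak i)$. By maximality, its Lie algebra is $\mathfrak i$. By Mackey's point realization theorem \cite{Mackey}, $\mathcal F$ is given by a measure-preserving action of $G/J$. This factor is again a unipotent system, with Lie algebra $\g/\mathfrak i$.

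Suppose that $(A-1)^m$ does not vanish on $\g/\mathfrak i$. As $A-1$ is nilpotent, there are $Y,Z\in\g/\mathfrak i$ which satisfy \eqref{eq:chain} with $Z\ne0$. A function with square-root cancellation on the factor has the same property on $X$, and so it is orthogonal to $W$. By Corollary \ref{cor:dense}, applied to the factor, every vector of $W$ is fixed by $\exp(\R Z)$.

Let $\mathfrak h$ be the ideal of $\g/\mathfrak i$ generated by $Z$. It is $A$-invariant, because $AZ=Z$. By Lemma \ref{lem:nilpotent} and Theorem \ref{thm:Moore}, $\exp(\mathfrak h)$ fixes every vector of $W$. The preimage of $\mathfrak h$ in $\g$ strictly contains $\mathfrak i$, which contradicts the maximality of $\mathfrak i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
Write $a=\exp\Xi$, so that $(A-1)^m\g=(\ad\Xi)^m\g$. Haar measure on $G$ corresponds to Lebesgue measure on $\g$, and $R_a$ is ergodic for almost every $\Xi$.

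We begin with (2). There are countably many ideals $\mathfrak n$ which are rational with respect to $\Gamma$. If $\g/\mathfrak n$ is not $m$-Engel, then the set of $\Xi$ with $(\ad\Xi)^m\g\subseteq\mathfrak n$ is a proper algebraic subset of $\g$. We discard all these null sets.

Let $f\in L^2(\Ec_m)$, viewed as a function on $G$. Since $\exp(\mathfrak n_m)$ is normal, $f$ is right invariant under the closure $H$ of the group $\exp(\mathfrak n_m)\Gamma$. The identity component $H^0$ is normalized by $\Gamma$, and $H^0\Gamma$ is closed. Hence its Lie algebra $\mathfrak n$ is a rational ideal (see \cite[Chapter II]{Rag}). It contains $(\ad\Xi)^m\g$, so $\g/\mathfrak n$ is $m$-Engel. Theorem \ref{thm:Zel} gives $G_{\nu(m)+1}\subseteq H$. Thus $L^2(\Ec_m)\subseteq L^2(\Zc_{\nu(m)})$, and (2) follows from Theorem \ref{thm:main}.

As $\nu(2)=2$, we obtain $L^2(\Zc_2)^\perp\subseteq\Hc_6$. Conversely, Proposition \ref{prop:upper} applied to $\Zc_2$ and Lemma \ref{lem:complexity} give $\Hc_p\perp L^2(\Zc_2)$ for $p>2$. This proves (1).

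Now let $G$ be metabelian. The same two results give $\Hc_p\perp L^2(\Zc_k)$ for $p>k(k-1)$. Smooth functions are dense in $L^2(\Zc_k)^\perp$, so it remains to prove the last assertion of (3).

For $j\ge2$, the characters of the torus $G_j/G_{j+1}(G_j\cap\Gamma)$ form a lattice $\Lambda_j$ in the dual of $\g_j/\g_{j+1}$. Fix a basis $(e_i)$ of $\g$, and for $\chi$ in this dual space put
\[
P_\chi(\Xi)=\sum_i\chi\bigl((\ad\Xi)^{j-1}e_i\bigr)^2.
\]
By Lemma \ref{lem:metabelian}, this is a non-zero polynomial of degree $2j-2$ whenever $\chi\ne0$. By homogeneity and compactness, its maximum on the unit ball is at least $c|\chi|^2$. The Remez inequality \cite{BG} then shows that, inside any fixed ball, the set $\{P_\chi<\tau\}$ has measure $O(\tau^{1/(2j-2)})$, uniformly in $\chi\in\Lambda_j\setminus\{0\}$. By the Borel--Cantelli lemma, there is $L$ such that almost every $\Xi$ satisfies $P_\chi(\Xi)\ge c(\Xi)|\chi|^{-2L}$ for all such $\chi$, with $c(\Xi)>0$. We may therefore choose $Y_\chi\in\g$ with
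\begin{equation}\label{eq:dioph}
\chi\bigl((\ad\Xi)^{j-1}Y_\chi\bigr)=1,\qquad|Y_\chi|=O(|\chi|^L).
\end{equation}

Let $f\in L^2(\Zc_k)^\perp$ be smooth. It is the sum of the finitely many smooth functions $\mathbb E(f\mid\Zc_j)-\mathbb E(f\mid\Zc_{j-1})$ with $j\ge k+1$. Expand the $j$-th of these in a Fourier series along the central torus of $\Zc_j$. It takes the form $\sum_{\chi\in\Lambda_j\setminus\{0\}}f_\chi$, where $f_\chi\circ\exp V=e(\chi(V))f_\chi$ for $V\in\g_j$. By integration by parts, $\|f_\chi\|_\infty+\Lip(f_\chi)$ decays faster than any power of $|\chi|$.

In $\g/\g_{j+1}$, the vector $Z=(A-1)^{j-1}Y_\chi=(\ad\Xi)^{j-1}Y_\chi$ is central, and $f_\chi\circ\exp(sZ)=e(s)f_\chi$. We apply Proposition \ref{prop:criterion}(2) to the action of $G/G_{j+1}$ on $\Zc_j$, with $m=j-1$. It gives \eqref{eq:sqrt} for $f_\chi$ with exponent $j(j-1)\ge k(k+1)$. By \eqref{eq:dioph}, the constants are summable over $\chi$. The triangle inequality completes the proof.
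\end{proof}

Outside the metabelian case we have not determined $\Hc_p$ for $p>6$. Our lower bound uses one Jordan chain at a time, and it need not be optimal.

\begin{question}
Let $G$ be a connected nilpotent Lie group which is not metabelian. What are the spaces $\Hc_p$, $p>6$, for almost every translation on $G/\Gamma$?
\end{question}

\appendix

\section{Joinings with Weyl systems}

A \emph{Weyl system} is a unipotent affine transformation of a compact abelian Lie group. Let $(G/\Gamma,R_a)$ be a minimal nilsystem with $G/\Gamma$ connected. When the step is $2$, it is shown in \cite[Appendix A]{ARS} that this system is a factor of a relatively independent joining of a Weyl system with a translation on $G^0/(G^0\cap\Gamma)$. The authors ask whether this remains true in higher step. It does not, so general nilsystems cannot be reduced to these two classes in this way.

\begin{thm}
There is a minimal $3$-step nilsystem $(G/\Gamma,R_a)$, with $G/\Gamma$ connected and $G^0$ of step $2$, which is not a factor of any joining of a $2$-step nilsystem with a Weyl system.
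\end{thm}

\begin{proof}
Let $\mathcal R=\R[s,t]/(s^2,t^2)$, and let $\mathcal R_\Z$ be the subring of elements with integer coefficients. Let $(x,n)\in\R\times\Z$ act on $\mathcal R$ by multiplication by $(1+xs)(1+nt)$, and put
\[
G=\mathcal R\rtimes(\R\times\Z),\qquad\Gamma=\mathcal R_\Z\rtimes(\Z\times\Z).
\]
Then $G/\Gamma$ is connected and $G^0$ has step $2$. The group $G_2$ is the ideal $(s,t)$, and
\[
[G^0,G_2]=G_3=\R\,st.
\]
Take $a=(\beta,(\alpha,1))$, where $1,\alpha,\beta\in\R$ are rationally independent. Then $G=\langle G^0,a\rangle$, and $a$ acts on $G/G_2\Gamma=\T^2$ as the rotation by $(\alpha,\beta)$. Hence $R_a$ is ergodic and minimal \cite{Leibman}.

The product of a $2$-step nilsystem $G'/\Gamma'$ and a Weyl system on a group $F$ is a translation by some element $\tau$ on a nilmanifold of the group $L=G'\times(F\rtimes\Z)$. This group satisfies $[L^0,L_2]=\{e\}$, because both of its direct factors do.

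Suppose that a $\tau$-invariant probability measure has $(G/\Gamma,R_a)$ as a factor. Since $R_a$ is ergodic, so does almost every ergodic component. Such a component is the Haar measure of an orbit closure, which is a nilmanifold of a closed subgroup $H\le L$ containing $\tau$ \cite{Leibman}. We may assume that $H=\langle H^0,\tau\rangle$. Factor maps between ergodic nilsystems are algebraic (\cite{Parry71}, \cite[Chapter 13]{HK}). That is, the factor map is induced by a continuous homomorphism from $H$ onto the quotient $\overline G$ of $G$ by the kernel of its action. This homomorphism maps $H^0$ onto $\overline G^{\,0}$ and $H_2$ onto $\overline G_2$. Therefore $[G^0,G_2]$ acts trivially on $G/\Gamma$. This is a contradiction, since $\R\,st$ is not contained in $\Gamma$.
\end{proof}

\end{document}
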